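\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}

\title{A short proof of the spectral gap of scl in graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Heuer showed that a hyperbolic element of a group acting on a tree has stable commutator length at least $1/2-1/n$ when the edge stabilizers are $n$-relatively torsion-free in the vertex stabilizers. By a second argument they obtained explicit quasimorphisms detecting the bound $1/2$ when the edge stabilizers are left relatively convex.

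We prove both statements with one elementary construction. A geodesic in the tree drives a random walk on the integers, and the mean speed of this walk is the required quasimorphism. The construction works for every $n$ and needs no orders.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group. The \emph{commutator length} $\cl_G(g)$ of $g\in[G,G]$ is the least number of commutators with product $g$, and the \emph{stable commutator length} of $g$ is
$$
\scl_G(g):=\lim_{k\to\infty}\frac{\cl_G(g^k)}{k}.
$$
For general $g\in G$ the limit is taken over those $k\ge1$ with $g^k\in[G,G]$, and is declared infinite if there are none. The standard reference is \cite{Cal}.

A \emph{spectral gap} is a positive lower bound on the nonzero values of $\scl_G$. Duncan and Howie \cite{DH} found the sharp gap $1/2$ in free groups. Sharp bounds in free products are due to Chen \cite{Chen} and Ivanov--Klyachko \cite{IK}, and in certain amalgams to Heuer \cite{Heuer}. This article gives a new proof of the main theorem of Chen and Heuer \cite{CH}, which extends these bounds to groups acting on trees.

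All actions on trees are without inversion. An element is \emph{elliptic} if it fixes a vertex, and \emph{hyperbolic} if it does not. Throughout, $3\le n\le\infty$ and $1/\infty=0$; for smaller $n$ the bound below is vacuous. Given groups $H\le K$, an element $u\in K\setminus H$ has \emph{order $\ge n$ rel $H$} if
$$
uh_1\cdots uh_k\neq 1\qquad\text{for all }1\le k<n\text{ and }h_1,\dots,h_k\in H.
$$
If this holds for every $u\in K\setminus H$, then $H$ is \emph{$n$-relatively torsion-free} ($n$-RTF) in $K$. If $K/H$ has a $K$-invariant total order, then $H$ is \emph{left relatively convex} in $K$.

\begin{theorem}[Chen--Heuer {\cite[Theorem 1]{CH}}]\label{theorem: gap}
Let $G$ act on a tree and let $g\in G$ be hyperbolic.
\begin{enumerate}
\item If each edge stabilizer is $n$-RTF in the stabilizers of its endpoints, then
$$\scl_G(g)\ge \frac12-\frac1n.$$
\item If each edge stabilizer is left relatively convex in the stabilizers of its endpoints, then there is an explicit homogeneous quasimorphism $\phi$ on $G$ with $\phi(g)\ge1$ and defect $D(\phi)\le1$.
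\end{enumerate}
\end{theorem}

We deduce both parts from a single statement. A \emph{turn} is a triple of vertices $(a,v,b)$ in which $a$ and $b$ are distinct neighbors of $v$. It has \emph{order $\ge n$} if every $u\in G_v$ with $ua=b$ has order $\ge n$ rel the edge stabilizer $G_v\cap G_a$. This is automatic when no such $u$ exists.

\begin{theorem}[Subsection \ref{subsec: bounds}]\label{theorem: qm}
Let $G$ act on a tree, and let $g\in G$ be a hyperbolic element such that all turns along its oriented axis have order $\ge n$. Then formula \eqref{eqn: phi} defines a homogeneous quasimorphism $\phi$ on $G$ that vanishes on elliptic elements and satisfies
$$
\phi(g)=1\qquad\text{and}\qquad D(\phi)\le\frac{1}{1-2/n}.
$$
Hence $\scl_G(g+c)\ge \frac12-\frac1n$ for every chain $c$ of elliptic elements, in particular for $c=0$.
\end{theorem}

The last assertion is the element-wise form \cite[Theorem $1'$]{CH} of Theorem \ref{theorem: gap}, for scl relative to the vertex groups. That result and Bavard's duality imply abstractly that such a quasimorphism exists. What we add is a formula for it and a direct proof. We know of no earlier formula in this generality.

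\subsection{Method}

\subsubsection{Earlier proofs}
In \cite{CH} the two parts of Theorem \ref{theorem: gap} have separate proofs. Part (1) starts from the description of scl by monotone admissible surfaces. These are put in a normal form, and their Euler characteristic is bounded by linear programming duality, as in \cite{Chen}. Part (2) is reduced to amalgams and HNN extensions with a theorem of Antol\'in--Dicks--\v{S}uni\'c \cite{ADS}. In each case one builds a letter-quasimorphism to a free group, which \cite[Theorem 4.7]{Heuer} converts into a real-valued quasimorphism.

A more direct argument for this conversion is in an earlier version \cite{CHold} of \cite{CH}. Marchand \cite{Mar} used angle structures on surfaces to obtain the bound $1/2$ from a letter-quasimorphism without the conversion. Both take a letter-quasimorphism as input, and \cite{CH} supplies one only in the left relatively convex case.

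\subsubsection{Stable commutator length via a random walk}
Number the turns along the axis of $g$ by the integers. Up to the action of $G$ they repeat with period $L$, the translation length of $g$. A walker travels along a geodesic in the tree and carries an integer counter. When the counter reads $j$, the walker compares the turn it is making with turn number $j$ of the axis. The counter goes up by one if they match and down by one if they are reverses of each other. In other cases a suitably biased coin decides. On the axis itself the counter always goes up, which gives $\phi(g)=1$.

To bound the defect, send two walkers toward each other from the ends of a geodesic. We measure the difference of their counters in periods, and show that its expected value does not depend on where they meet. All three sides of a triangle can then be evaluated at its center, where it only remains to compare three residues modulo $L$.

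No surfaces, normal forms or letter-quasimorphisms appear, and amalgams and HNN extensions need no separate treatment. Beyond basic facts on trees we quote only Proposition \ref{prop: standard}, and part (1) does not even need that; see Remark \ref{rmk: direct}.

\subsubsection{Sources of the ideas}
Attaching signs to turns and estimating a defect at the center of a tripod is the approach of \cite{Heuer} and \cite[Subsection 3.5]{CH}. Ordering the positions along $g$, and invoking the RTF condition only when positions coincide, parallels the cost function of \cite{Chen} and \cite[Subsection 3.3]{CH}. The function $\omega$ below is the usual primitive of the orientation cocycle of the circle; compare \cite{Ghys}. Calegari and Walker \cite{CW} compute rotation numbers by letting a word move a marker around a discrete circle. Lemma \ref{lemma: meeting} is a version of Siegmund's duality for monotone Markov chains \cite{Sieg}, which we prove directly. For a word of two syllables in a free product, $\phi$ is of the type introduced by Rolli \cite{Rolli}.

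As we recall it, the argument of \cite{CHold} rests on explicit actions of the free group on the circle. We have not compared the two constructions in detail, and the ordered variant in Subsection \ref{subsec: convex} may well be closely related to it.

\subsection*{Organization of the paper}
Section \ref{sec: background} fixes conventions. Section \ref{sec: hyperbolic} contains the whole proof of Theorems \ref{theorem: gap} and \ref{theorem: qm}. Section \ref{sec: complements} has two complements on which that proof does not depend.

\section{Background}\label{sec: background}

\subsection{Quasimorphisms and Bavard's duality}
A function $f\colon G\to\R$ is a \emph{quasimorphism} if its \emph{defect}
$$D(f):=\sup_{h,h'\in G}|f(h)+f(h')-f(hh')|$$
is finite. It is \emph{homogeneous} if $f(h^k)=kf(h)$ for all $h\in G$ and $k\in\Z$. A \emph{chain} is a finite formal real linear combination of elements of $G$, and we evaluate $f$ on chains by linearity. Scl extends to chains, and is infinite on those that are not null-homologous \cite[Chapter 2]{Cal}.

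\begin{prop}[{\cite[Lemmas 2.21 and 2.58, Theorem 2.79]{Cal}}]\label{prop: standard}
\leavevmode
\begin{enumerate}
\item For a quasimorphism $f$, the limit $\bar f(h):=\lim_{k\to\infty} f(h^k)/k$ exists and defines a homogeneous quasimorphism with $D(\bar f)\le 2D(f)$.
\item If $\phi$ is a homogeneous quasimorphism and $c$ is a null-homologous chain, then $|\phi(c)|\le 2D(\phi)\,\scl_G(c)$.
\end{enumerate}
\end{prop}

Part (2) is the easy half of Bavard's duality \cite{Bav}.

\subsection{Groups acting on trees}\label{subsec: trees}
Let $G$ act on a tree $T$. We write $[x,y]$ for the geodesic from $x$ to $y$. For any vertices $x,y,z$, the geodesics $[x,y]$, $[y,z]$ and $[z,x]$ have a common vertex. A hyperbolic element $g$ has an \emph{axis}, a line with consecutive vertices $(v_j)_{j\in\Z}$ such that $gv_j=v_{j+L}$ for some $L\ge1$; see \cite{Serre}. The turns along the oriented axis are
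$$\tau_j:=(v_{j-1},v_j,v_{j+1}).$$

In the language of \cite{CH}, some $u\in G_{v_j}$ takes $v_{j-1}$ to $v_{j+1}$ exactly when a tight loop for $g$ backtracks at the corresponding place. Up to conjugation, these $u$ form the coset of the edge group that contains the winding number. Order rel a subgroup depends only on the coset, so Theorem \ref{theorem: qm} has the same hypothesis as \cite[Theorem $1'$]{CH}.

Subdividing every edge once does not affect this hypothesis. Indeed, the condition at the old vertices is unchanged, and at the new ones it is vacuous because there are no inversions. It does not change which elements are elliptic either. Subdividing if necessary, we may therefore assume that
\begin{equation}\label{eqn: even}
\text{vertices in the same $G$-orbit are at even distance. In particular, $L$ is even.}
\end{equation}

\section{Scl of hyperbolic elements}\label{sec: hyperbolic}

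Fix $g$ as in Theorem \ref{theorem: qm}, assume \eqref{eqn: even}, and put $\lambda:=1-2/n\in(0,1]$.

\subsection{Weights on turns}\label{subsec: weights}
We first define the biases of the coins. The hypothesis on $g$ is used only through the following lemma.

\begin{lemma}\label{lemma: cycles}
Let $(a,v,b)$ be a turn of order $\ge n$. If $(a_0,w,a_1),\dots,(a_{k-1},w,a_k)$ are $G$-translates of it, with $k\ge1$ and $a_k=a_0$, then $k\ge n$.
\end{lemma}
\begin{proof}
Write $(a_{i-1},w,a_i)=h_i(a,v,b)$, with indices modulo $k$. Each $u_i:=h_i^{-1}h_{i+1}$ fixes $v$ and takes $a$ to $b$, so all $u_i$ lie in the coset $u_1(G_v\cap G_a)$. Since $u_1\cdots u_k=1$, we get $k\ge n$.
\end{proof}

By a \emph{cycle} in a directed graph we mean a closed directed path of positive length.

\begin{lemma}\label{lemma: weights}
Let $\Gamma$ be a directed graph with no cycle of length less than $n$. For vertices $a,b$ set $d(a,b):=\min\{1,2\ell/n\}$ if a shortest directed path from $a$ to $b$ has length $\ell\ge0$, and $d(a,b):=1$ if there is no directed path. Then the antisymmetric function
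$$s_\Gamma(a,b):=\frac{d(b,a)-d(a,b)}{\lambda}$$
takes values in $[-1,1]$, equals $1$ on every arrow $a\to b$, and satisfies
$$|s_\Gamma(a,b)+s_\Gamma(b,c)+s_\Gamma(c,a)|\le 1/\lambda\qquad\text{for all }a,b,c.$$
\end{lemma}
\begin{proof}
The function $d$ obeys the triangle inequality. On pairs of distinct vertices it takes values in $[2/n,1]$, so $|s_\Gamma|\le1$. For an arrow $a\to b$ we have $d(a,b)=2/n$. Any path back has length at least $n-1\ge n/2$, so $d(b,a)=1$ and $s_\Gamma(a,b)=1$.

The sum in the last claim is zero unless $a,b,c$ are distinct, which we now assume. It equals $(Q-P)/\lambda$, where
$$P=d(a,b)+d(b,c)+d(c,a),\qquad Q=d(b,a)+d(c,b)+d(a,c).$$
By symmetry it suffices to show $Q\le P+1$. If some term of $P$ equals $1$, say $d(c,a)$, then
$$Q\le 2+d(a,c)\le 2+d(a,b)+d(b,c)=P+1.$$
Otherwise the three terms of $P$ come from paths that form a cycle. Then $n$ is finite and $P\ge2$, so $Q\le3\le P+1$.
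\end{proof}

For a vertex $v$ of $T$ and $j\in\Z$, let $\Gamma_j(v)$ be the directed graph whose vertices are $v$ and its neighbors, with
\begin{itemize}
\item an arrow $a\to b$ whenever $(a,v,b)$ is a $G$-translate of $\tau_j$, and
\item an arrow $v\to b$ for every neighbor $b$.
\end{itemize}
No arrow ends at $v$, so by Lemma \ref{lemma: cycles} there is no cycle of length less than $n$. For arbitrary vertices $x,y$ of $T$ define
$$s_j^v(x,y):=s_{\Gamma_j(v)}(x',y'),$$
where $x'$ and $y'$ are the vertices of $\Gamma_j(v)$ closest in $T$ to $x$ and $y$. This number depends on $j$ only modulo $L$, and does not change when $v,x,y$ are moved by the same element of $G$.

\subsection{The quasimorphism}

\begin{defn}
Let $x=x_0,x_1,\dots,x_m=y$ be a geodesic in $T$. The \emph{walk} along it is the Markov chain $W_0,\dots,W_m$ on $\Z$ with $W_0=0$ and
$$
\Pr(W_{t+1}=j\pm1\mid W_t=j)=\frac{1\pm s_j^{x_t}(x,y)}{2}.
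$$
We write $W(x,y):=W_m$, and set
\begin{equation}\label{eqn: phi}
\phi(h):=\lim_{k\to\infty}\frac{\E\, W(v_0,h^kv_0)}{kL}\qquad\text{for }h\in G.
\end{equation}
\end{defn}

All expectations here are finite sums, and we will see that the limit exists. The law of $W(x,y)$ depends only on the $G$-orbit of the pair $(x,y)$. Clearly $|W(x,y)|\le m$ and $W(x,y)\equiv m \pmod 2$. The step taken at $x_t$ depends on $y$ only through $x_{t+1}$, so each $W_t$ has the law of $W(x,x_t)$. Finally, $v_0\to v_1$ is an arrow of $\Gamma_0(v_0)$ and $v_{t-1}\to v_{t+1}$ is an arrow of $\Gamma_t(v_t)$. By induction every step along the axis is therefore $+1$:
\begin{equation}\label{eqn: axis}
W(v_0,v_m)=m\qquad\text{with probability one, for all }m\ge0.
\end{equation}

\subsection{The defect}
For $m\in\Z$ put
$$\omega(m):=\lfloor m/L\rfloor+\lceil m/L\rceil,$$
and let $\chi(m)$ be $1$ if $L$ divides $m$ and $0$ otherwise. Thus $\omega$ is an odd function, equal to $2q$ at $qL$ and to $2q+1$ strictly between $qL$ and $(q+1)L$. Since $L$ is even, no odd number is a multiple of $L$, and so
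\begin{equation}\label{eqn: step}
\omega(m\pm1)=\omega(m)\pm\chi(m)\qquad\text{for even }m.
\end{equation}

Let $x,y$ lie in the orbit $Gv_0$ and let $v$ be a vertex of $[x,y]$. Take independent random variables $I$ and $J$ with the laws of $W(x,v)$ and $W(y,v)$, and define
$$
F_v(x,y):=\E\big[\,\omega(I-J)+\chi(I-J)\,s_I^v(x,y)\,\big].
$$
As $s_I^v=s_J^v$ whenever $\chi(I-J)=1$, we have $F_v(y,x)=-F_v(x,y)$.

\begin{lemma}\label{lemma: meeting}
The number $F(x,y):=F_v(x,y)$ does not depend on the vertex $v\in[x,y]$.
\end{lemma}
\begin{proof}
Let $w$ be the vertex after $v$ on $[x,y]$. Continue the walk from $x$ for one more step, independently of $J$, to get $I'=I\pm1$ with the law of $W(x,w)$. The difference $I-J$ has the parity of the length of $[x,y]$, which is even by \eqref{eqn: even}. So \eqref{eqn: step} gives
$$\omega(I'-J)=\omega(I-J)+\chi(I-J)\,(I'-I).$$
Given $I$ and $J$, the mean of $I'-I$ is $s_I^v(x,y)$. Hence
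$$F_v(x,y)=\E\,\omega\big(W(x,w)-W(y,v)\big),$$
where the two walks are independent. The same formula for the reversed geodesic reads
$$F_w(y,x)=\E\,\omega\big(W(y,v)-W(x,w)\big).$$
Since $\omega$ is odd, $F_v(x,y)=-F_w(y,x)=F_w(x,y)$.
\end{proof}

\begin{lemma}\label{lemma: triangle}
For all $x,y,z\in Gv_0$ we have $|F(x,y)+F(y,z)+F(z,x)|\le1/\lambda$.
\end{lemma}
\begin{proof}
Evaluate all three terms at the common vertex $v$ of the three geodesics. If $I,J,K$ are independent with the laws of $W(x,v)$, $W(y,v)$, $W(z,v)$, then the sum is the expectation of
\begin{align*}
&\omega(I-J)+\omega(J-K)+\omega(K-I)\\
&\qquad+\chi(I-J)\,s_I^v(x,y)+\chi(J-K)\,s_J^v(y,z)+\chi(K-I)\,s_K^v(z,x).
\end{align*}
We bound this expression for all integers $I,J,K$. It is unchanged when $L$ is added to one of them, because $\omega(m+L)=\omega(m)+2$. So assume $0\le I,J,K<L$. Then each $\omega$-term is the sign of its argument, and there are three cases.
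\begin{enumerate}
\item If $I,J,K$ are distinct, the first line is $\pm1$ and the second is $0$.
\item If exactly two are equal, the first line is $0$ and the second is a single weight in $[-1,1]$.
\item If all are equal, the first line is $0$ and the second has absolute value at most $1/\lambda$ by Lemma \ref{lemma: weights}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Uniform lower bounds}\label{subsec: bounds}

\begin{proof}[Proof of Theorem \ref{theorem: qm}]
Put $f(h):=\frac12F(v_0,hv_0)$. The function $F$ is antisymmetric and $G$-invariant, so Lemma \ref{lemma: triangle} applied to $v_0,hv_0,hh'v_0$ gives $D(f)\le 1/(2\lambda)$.

Now evaluate $F(v_0,hv_0)$ at the endpoint $v=hv_0$, where $J=0$. Since $|\omega(m)-2m/L|+\chi(m)\le1$ for all $m$, we obtain
\begin{equation}\label{eqn: close}
\Big|f(h)-\frac1L\,\E\,W(v_0,hv_0)\Big|\le\frac12.
\end{equation}
By Proposition \ref{prop: standard}(1) the limit \eqref{eqn: phi} exists, and $\phi=\bar f$ is a homogeneous quasimorphism with $D(\phi)\le1/\lambda$.

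As $g^kv_0=v_{kL}$, equation \eqref{eqn: axis} gives $\phi(g)=1$. If $h$ is elliptic, the geodesics $[v_0,h^kv_0]$ have bounded length, so $\phi(h)=0$. Thus $\phi(g+c)=1$ for every chain $c$ of elliptic elements. Either $\scl_G(g+c)=\infty$, or Proposition \ref{prop: standard}(2) yields $\scl_G(g+c)\ge\lambda/2=\frac12-\frac1n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: gap}]
Under the hypothesis of (1) every turn has order $\ge n$, so Theorem \ref{theorem: qm} applies.

Part (2) is the case $n=\infty$ of Theorem \ref{theorem: qm}, because a left relatively convex subgroup $H\le K$ is $\infty$-RTF, as observed in \cite{CH}. To see this, let $u\in K\setminus H$, and reverse the order if necessary so that $uH\succ H$. The set $\{p\in K: pH\succ H\}$ contains $uH$ but not $1$. It is closed under products, since $pqH\succ pH\succ H$ for any two of its elements $p,q$. So no nonempty product of elements of $uH$ is trivial.
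\end{proof}

\begin{rmk}\label{rmk: direct}
Part (1) can be read off from $f$ without Proposition \ref{prop: standard}. Since $f(h^{-1})=-f(h)$, the value of $f$ on a product of $r$ commutators is at most $4rD(f)\le 2r/\lambda$. By \eqref{eqn: axis} and \eqref{eqn: close} we have $f(g^k)\ge k-\frac12$. Hence $\cl_G(g^k)\ge(\frac12-\frac1n)(k-\frac12)$ whenever $k\ge1$ and $g^k\in[G,G]$.
\end{rmk}

\section{Complements}\label{sec: complements}

\subsection{Left relatively convex edge groups}\label{subsec: convex}
When orders are given, one can do without the coins. The neighbors of a vertex $v$ form a disjoint union of coset spaces $G_v/G_e$. For one $v$ in each orbit, order each of these spaces invariantly and place them one after another. Then transport the resulting orders by $G$. Give a turn $(a,v,b)$ the sign $+1$ if $a\prec b$ and $-1$ otherwise, and let $\sigma_j$ be the sign of $\tau_j$.

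Enlarge $\Gamma_j(v)$ by drawing an arrow $a\to b$ for every turn $(a,v,b)$ of sign $\sigma_j$. The new graphs have no cycles, are $G$-equivariant, and depend on $j$ only modulo $L$. So Section \ref{sec: hyperbolic} applies to them without change, with $n=\infty$. The walk is now deterministic. Its first step is $+1$, and at a turn of sign $\sigma$ it moves by the rule
$$j\longmapsto j+\sigma_j\sigma.$$
With this rule, \eqref{eqn: phi} is a quasimorphism as in Theorem \ref{theorem: gap}(2), computed from the signs alone.

For example, take $g=aba^{-1}b^{-1}$ in $\langle a\rangle\star\langle b\rangle$. The Bass--Serre tree already satisfies \eqref{eqn: even}, and the signs along the axis are $+,+,-,-$. Up to a bounded error, the counter records left turns minus right turns of the path that a reduced word traces in $\Z^2$. So $\phi$ is the turning number.

\subsection{Scl relative to subgraphs}
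In \cite[Subsection 3.3]{CH} the bound of Theorem \ref{theorem: gap}(1) is also stated relative to the subgroups carried by disjoint connected subgraphs of the graph of groups. This is Theorem \ref{theorem: qm} for the tree obtained from $T$ by collapsing each lift of these subgraphs to a vertex. The remaining edges keep their stabilizers, so the hypothesis follows from the next lemma. Chen and Heuer obtain this fact using reduced words \cite[Subsection 3.4]{CH}, and we include a proof for completeness.

\begin{lemma}
If each edge stabilizer is $n$-RTF in the stabilizers of its endpoints, then each edge stabilizer $H$ is $n$-RTF in $G$.
\end{lemma}
\begin{proof}
Subdivide $T$, so that $H=G_p$ for a vertex $p$. All turns have order $\ge n$. Suppose $uh_1\cdots uh_k=1$ with $k\ge1$, $u\notin H$ and $h_i\in H$. Put $p_i:=uh_1\cdots uh_i\,p$, with indices modulo $k$. Each oriented geodesic $[p_{i-1},p_i]$ is a translate of $[p,up]$, which has even length $2r>0$. So the turns that these geodesics make at their midpoints $m_i$ are translates of one turn. If all $m_i$ coincide, Lemma \ref{lemma: cycles} gives $k\ge n$.

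Otherwise let $m$ be a leaf of the finite subtree spanned by the midpoints, and let $m_i=\dots=m_j=m$ be a maximal cyclic run. Then $m_{i-1}$ and $m_{j+1}$ lie in the same component of $T\setminus\{m\}$. The vertex $p_{i-1}$ is at distance $r$ from both $m$ and $m_{i-1}$, so it lies in that component too. Likewise so does $p_j$. The turns of the run therefore close up, and Lemma \ref{lemma: cycles} shows that the run has at least $n$ terms. Hence $k\ge n$.
\end{proof}

\begin{thebibliography}{Mar24}

\bibitem[AD\v{S}18]{ADS}
Yago Antol\'in, Warren Dicks, and Zoran \v{S}uni\'c.
Left relatively convex subgroups.
In \emph{Topological methods in group theory}, London Math. Soc. Lecture Note Ser. 451, pages 1--18. Cambridge Univ. Press, 2018.

\bibitem[Bav91]{Bav}
Christophe Bavard.
Longueur stable des commutateurs.
\emph{Enseign. Math. (2)}, 37(1-2):109--150, 1991.

\bibitem[Cal09]{Cal}
Danny Calegari.
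\emph{scl}, volume 20 of \emph{MSJ Memoirs}.
Mathematical Society of Japan, Tokyo, 2009.

\bibitem[CH19]{CH}
Lvzhou Chen and Nicolaus Heuer.
Spectral gap of scl in graphs of groups and $3$-manifolds.
arXiv:1910.14146. First posted in 2019; numbering refers to the revised version.

\bibitem[CH20]{CHold}
Lvzhou Chen and Nicolaus Heuer.
Spectral gap of scl in graphs of groups and $3$-manifolds.
Earlier version, arXiv:1910.14146v2, 2020.

\bibitem[Che18]{Chen}
Lvzhou Chen.
Spectral gap of scl in free products.
\emph{Proc. Amer. Math. Soc.}, 146(7):3143--3151, 2018.

\bibitem[CW11]{CW}
Danny Calegari and Alden Walker.
Ziggurats and rotation numbers.
\emph{J. Mod. Dyn.}, 5(4):711--746, 2011.

\bibitem[DH91]{DH}
Andrew J. Duncan and James Howie.
The genus problem for one-relator products of locally indicable groups.
\emph{Math. Z.}, 208(2):225--237, 1991.

\bibitem[Ghy01]{Ghys}
\'Etienne Ghys.
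Groups acting on the circle.
\emph{Enseign. Math. (2)}, 47(3-4):329--407, 2001.

\bibitem[Heu19]{Heuer}
Nicolaus Heuer.
Gaps in SCL for amalgamated free products and RAAGs.
\emph{Geom. Funct. Anal.}, 29(1):198--237, 2019.

\bibitem[IK18]{IK}
Sergei V. Ivanov and Anton A. Klyachko.
Quasiperiodic and mixed commutator factorizations in free products of groups.
\emph{Bull. Lond. Math. Soc.}, 50(5):832--844, 2018.

\bibitem[Mar24]{Mar}
Alexis Marchand.
From letter-quasimorphisms to angle structures and spectral gaps for scl.
arXiv:2402.13856, 2024.

\bibitem[Rol09]{Rolli}
Pascal Rolli.
Quasi-morphisms on free groups.
arXiv:0911.4234, 2009.

\bibitem[Ser80]{Serre}
Jean-Pierre Serre.
\emph{Trees}.
Springer-Verlag, Berlin-New York, 1980.

\bibitem[Sie76]{Sieg}
David Siegmund.
The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes.
\emph{Ann. Probab.}, 4(6):914--924, 1976.

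\end{thebibliography}

\end{document}
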